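\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lead}{\mathrm{top}}

\title{Floor curves and the zeros of nonnegative quaternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} 14P25, 11E76, 14T90}
\keywords{Nonnegative forms, real zeros, solitary points, patchworking}

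\begin{document}

\begin{abstract}
  A problem of Choi, Lam and Reznick asks for the largest finite number of real
  projective zeros of a nonnegative form of even degree $d$. We construct
  nonnegative quaternary forms with a finite zero set of at least
  $\frac14d^3-O(d^{5/2})$ points. Asymptotically, this is twice the maximum for
  sums of squares and $\frac32$ times the dimension of the space of all forms.
  The classical upper bound is $\frac13d^3$. More generally, in $n+1$ variables
  we obtain $\frac{n+1}2(\frac d2)^n-O(d^{n-1/2})$ zeros. The forms are assembled
  from plane curves that decompose into floors.
\end{abstract}

\maketitle

\section{Introduction}

A real form of even degree $d$ in $n+1$ variables is called \emph{nonnegative} if
it takes no negative values. Its real zeros form a subset of $\RR\PP^n$, and one
can ask how large this set can be if it is finite. Equivalently, one asks at how
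many points a polynomial in $n$ variables with positive definite leading form can
attain its global minimum. For sums of squares the answer is $(d/2)^n$, by
B\'ezout's theorem. The maximum for arbitrary nonnegative forms is denoted by
$B_{n+1,d}$. It thus measures one way in which nonnegative forms differ from sums
of squares. It is also closely related to the number of atoms needed in truncated
moment problems and cubature formulas \cite{DS,DK,RS}.

The study of these numbers was begun by Man-Duen Choi, Tsit-Yuen Lam and Bruce
Reznick \cite{CLR}, who proved that $B_{3,6}=B_{4,4}=10$. Upper bounds come from
the topology of real varieties. The inequalities of Petrovsky \cite{Pet} and
Petrovsky--Oleinik \cite{PO} give $B_{3,d}\le\frac38d^2$ and
$B_{4,d}\le\frac13d^3$. Lower bounds have mostly been studied for ternary forms.
Here Erwan Brugall\'e, Alex Degtyarev, Ilia Itenberg and Fr\'ed\'eric Mangolte
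\cite{BDIM} found examples with asymptotically $\frac13d^2$ zeros. Adding the
square of a polynomial in a further variable turns them into quaternary forms
with asymptotically $\frac16d^3$ zeros. This is the best lower bound for $B_{4,d}$
that we can extract from the literature.

The constant $\frac16$ is a natural barrier. A zero at an unassigned point is one
condition on a form, and a quaternary form has about $\frac16d^3$ coefficients.
So no method that imposes the zeros independently of each other can do better. If
one drops nonnegativity and only counts isolated real points of a surface, then
Erwan Brugall\'e and Oliver Labs \cite{BL} have reached $\frac14d^3$ by adapting a
construction of Chmutov \cite{Chm}. Their polynomials change sign, however, and
the isolated points include both local minima and local maxima.

We will show that for fixed $n\ge2$ and even $d\to\infty$
\[ B_{n+1,d}\ \ge\ \frac{n+1}2\Big(\frac d2\Big)^n-O(d^{\,n-1/2}),
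   \qquad\text{and in particular}\qquad
   B_{4,d}\ \ge\ \frac{d^3}4-O(d^{5/2}). \]
Our main interest is the quaternary case, where this closes half of the gap
between $\frac16$ and $\frac13$. We do not determine the exact asymptotic
constant, which remains between $\frac14$ and $\frac13$.

The forms are obtained from polynomials of the shape
\[ G_1(x_1,h)^2+\dots+G_{n-1}(x_{n-1},h)^2+\eps\,q(h). \]
Each plane curve $G_\ell=0$ has many isolated real points, all lying over two
short intervals of the $h$-axis. Away from these intervals all its sheets over the
$h$-axis are real. If we use different intervals for different curves, every
isolated point of one curve is repeated on all sheets of the others. A single
condition on the coefficients then produces many zeros. The obstacle is that, for
a parity reason, each curve has another real branch over one of its intervals, and
the polynomial becomes negative there. We will move these branches far away from
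the isolated points. They can then be avoided by substituting a rational function
for $h$, at a negligible cost in the degree.

Several ingredients are classical. Perturbing a sum of squares goes back to
Hilbert (see \cite{Rez}), and perturbed double hypersurfaces were used by Viro and
Bihan to construct real surfaces with many components \cite{Bih}. Our plane curves
are nodal curves of Harnack's type. They are written as Viro polynomials
\cite{Vir}, with the floor structure of Brugall\'e and Mikhalkin \cite{BM}, and
their local models are the Chebyshev curves familiar from Shustin's deformation
patterns \cite{Shu}. Repeating plane singularities by a Chebyshev polynomial is
the idea of \cite{Chm,BL}. Adjusting their critical values independently, as in
Brusotti's theorem, is also used in \cite{BL}. We prove all that we need of these
techniques, using only the implicit function theorem.

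Section \ref{sec-forms} introduces the numbers $B_{n+1,d}$ and collects the known
bounds. In Section \ref{sec-floor} we define floor curves and describe their real
points. Section \ref{sec-main} combines several floor curves, removes the negative
values, and counts the zeros.

\section{Zeros of nonnegative forms}\label{sec-forms}

Throughout the paper all polynomials have real coefficients, all zeros are real
zeros, and $d$ is even.

\subsection{The numbers $B_{n+1,d}$}

\begin{definition}[$B_{n+1,d}$]
  We denote by $B_{n+1,d}$ the largest number of zeros in $\RR\PP^n$ of a
  nonnegative form of degree $d$ in $n+1$ variables that has only finitely many
  such zeros.
\end{definition}

It will be easier to work with inhomogeneous polynomials.

\begin{definition}[Admissible polynomials]
  A polynomial on $\RR^n$ is \emph{admissible} if it is nonnegative, has finitely
  many zeros, and has a positive definite leading form.
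\end{definition}

\begin{remark}\label{rem-admissible}
  The homogenization of an admissible polynomial has no zeros at infinity.
  Conversely, a finite subset of $\RR\PP^n$ misses some hyperplane. Hence
  $B_{n+1,d}$ is the largest number of zeros of an admissible polynomial of degree
  $d$ on $\RR^n$. Multiplying by $1+x_1^2+\dots+x_n^2$, resp.\ adding two
  admissible polynomials in disjoint sets of variables, we see that
  \begin{equation}\label{eq-formal}
    B_{n+1,d+2}\ge B_{n+1,d}
    \qquad\text{and}\qquad
    B_{n+n'+1,d}\ge B_{n+1,d}\cdot B_{n'+1,d}.
  \end{equation}
\end{remark}

\subsection{Known bounds for quaternary forms}

The next two remarks only serve for comparison and are not used in our
construction.

\begin{remark}[Lower bound]
  We have $B_{2,d}=d/2$, and $B_{3,d}\ge(\frac13-o(1))d^2$ by \cite{BDIM}. So
  \eqref{eq-formal} gives $B_{4,d}\ge(\frac16-o(1))d^3$.
\end{remark}

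\begin{remark}[Upper bound]\label{rem-upper}
  Let $F$ be a nonnegative quaternary form with a finite zero set $Z$. For small
  $\delta>0$ the set $\{F\le\delta|x|^d\}\subset\RR\PP^3$ is a compact
  $3$-manifold that deformation retracts onto $Z$. Its boundary therefore has
  Euler characteristic $2|Z|$. After a small perturbation this boundary is the
  real part of a non-singular surface of degree $d$. By the Petrovsky--Oleinik
  inequality \cite{PO}, the Euler characteristic of such a real part is at most
  $\frac13(2d^3-6d^2+7d)$. Hence
  \[ B_{4,d}\le\frac{2d^3-6d^2+7d}6. \]
\end{remark}

\section{Floor curves}\label{sec-floor}

In this section we construct the plane curves from which our forms will be built.
The coordinates of the plane are called $x$ and $h$. A \emph{solitary point} of a
function is a zero at which the gradient vanishes and the Hessian is positive or
negative definite.

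\subsection{Definition of floor curves}

Fix $e\ge2$, even integers $a_0,\dots,a_e\ge2$, and $c\in\RR$. Let $V$ be the
vector space spanned by the monomials $x^ih^j$ with $0\le i\le e$ and
$0\le j\le a_i$. For any integer $i$ we set $c_i=c$ if $i$ is even, and $c_i=c+1$
if $i$ is odd.

\begin{notation}[Chebyshev polynomials]
  Let $C_a$ be the monic polynomial of degree $a$ with
  $C_a(2\cos t)=2\cos(at)$. On the interval $(-2,2)$ we have $|C_a|\le2$, with
  equality exactly at the $a-1$ points $2\cos(l\pi/a)$ for $0<l<a$. These points
  are non-degenerate extrema. We fix $b<2$ such that $(-b,b)$ contains all of them
  for $a=a_0,\dots,a_e$.
\end{notation}

\begin{lemma}\label{lem-model}
  The polynomial $\varphi_i(s,w)=1+C_{a_i}(w)\,s+s^2$ has exactly $a_i-1$ zeros in
  $\RR\times[-b,b]$. They have the form $(s_{il},w_{il})$ with $s_{il}=\pm1$ and
  $w_{il}=2\cos(l\pi/a_i)$ for $0<l<a_i$, and they are non-degenerate minima.
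\end{lemma}

\begin{proof}
  As $|C_{a_i}|\le2$ on $[-b,b]$, a zero requires $C_{a_i}(w)=\pm2$ and $s=\mp1$.
  At such a point the gradient vanishes, and the Hessian is diagonal with entries
  $2$ and $s\,C_{a_i}''(w)>0$.
\end{proof}

\begin{notation}[Exponents]
  Define integers $\mu_0,\dots,\mu_e$ and $\lambda_{-1},\dots,\lambda_e$ by
  \[ \mu_0=-1,\qquad \lambda_{i-1}=\mu_i-a_i,\qquad \lambda_i=\mu_i+a_i
     \qquad(0\le i\le e), \]
  and set $M=\mu_e-1$. In the chain
  \begin{equation}\label{eq-chain}
    \mu_0<\lambda_0<\mu_1<\lambda_1<\dots<\lambda_{e-1}<\mu_e
  \end{equation}
  consecutive terms differ by at least $2$. So all terms except the first and the
  last lie in $[1,M-1]$. Finally, define $\nu_{-1},\dots,\nu_{e+1}$ by $\nu_0=0$
  and $\nu_{j+1}-\nu_j=\lambda_j$, and set $\theta_j(\xi)=\nu_j-j\xi$ for
  $\xi\in\RR$. For $0\le j\le e$ we then have
  \begin{equation}\label{eq-theta}
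    \theta_{j+1}-\theta_j=\lambda_j-\xi,\qquad
    \theta_{j+1}-\theta_{j-1}=2(\mu_j-\xi),\qquad
    \theta_j+a_j=\frac{\theta_{j-1}+\theta_{j+1}}2.
  \end{equation}
\end{notation}

\begin{definition}[Floor curves]
  Let $u=(u_1,\dots,u_{e-1})$ be a tuple of polynomials in one variable with
  $\deg u_i\le a_i-2$, and set $u_0=u_e=0$. For $\eta>0$ we define
  \[ P_i(h)=\eta^{a_i}\,(C_{a_i}+u_i)\Big(\frac{h-c_i}\eta\Big)
     \qquad\text{and}\qquad
     G_{\eta,u}(x,h)=\sum_{i=0}^e\eta^{\nu_i}P_i(h)\,x^i\ \in V. \]
  The curve $G_{\eta,u}=0$ is called a \emph{floor curve}.
\end{definition}

Note that $P_i$ is a polynomial in $\eta$, $u$ and $h$ that equals $(h-c_i)^{a_i}$
for $\eta=0$. If $|x|=\eta^{-\xi}$, the $j$-th term of $G_{\eta,u}$ has absolute
value $\eta^{\theta_j(\xi)}|P_j(h)|$. So for small $\eta$, and $h$ away from $c$
and $c+1$, we expect the curve to consist of $e$ separate sheets
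$|x|\approx\eta^{-\lambda_i}$, its \emph{floors}. Near $h=c_i$ the coefficient
$P_i$ becomes small, and two neighboring floors meet at $|x|\approx\eta^{-\mu_i}$.
This is where the solitary points will appear.

\begin{example}
  Let $e=2$, $a_0=a_1=a_2=2$ and $c=0$. Then $(\nu_0,\nu_1,\nu_2)=(0,1,6)$ and
  $\mu_1=3$. The polynomial $u_1$ is a constant, and
  \[ G_{\eta,u}=(h^2-2\eta^2)+\eta\,\big((h-1)^2+(u_1-2)\eta^2\big)\,x
     +\eta^6(h^2-2\eta^2)\,x^2. \]
  Substituting $x=\eta^{-3}s$ and $h=1+\eta w$ gives
  $1+(w^2-2+u_1)\,s+s^2+O(\eta)$. For $u_1=0$ the limit has a solitary point at
  $(s,w)=(1,0)$.
\end{example}

\subsection{The real points of a floor curve}

\begin{proposition}\label{prop-floor}
  Let $K\subset\RR\setminus\{c,c+1\}$ be compact, and let $\Lambda>1$. Then there
  are a polynomial $G\in V$, a number $R>\Lambda^2$, and a union
  $J\subset(c-1,c+2)$ of two disjoint compact intervals of positive length, with
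  the following properties.
  \begin{enumerate}
  \item In the set $\Omega=\{1\le|x|\le R\}\times J$ the polynomial $G$ has exactly
    $W:=\sum_{i=1}^{e-1}(a_i-1)$ zeros. They are solitary points in the interior
    of $\Omega$ and satisfy $\Lambda<|x|<R/\Lambda$.
  \item Evaluation at these points is a surjective map $V\to\RR^W$.
  \item For every $h\in K$ the polynomial $G(\,\cdot\,,h)$ has $e$ distinct real
    roots, and they satisfy $\Lambda<|x|<R/\Lambda$. The same holds for all
    polynomials in a neighborhood of $G$ in $V$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We will take $G=G_{\eta,u}$ for small $\eta$ and suitable $u=u(\eta)$, with
  \[ R=\eta^{-M}\qquad\text{and}\qquad
     J=\big(c+\eta[-b,b]\big)\cup\big(c+1+\eta[-b,b]\big). \]
  Recall that the $a_j$ are even and that $|c_i-c_j|=1$ if $i-j$ is odd. So for
  bounded $u$ and $w$ we have
  \begin{equation}\label{eq-coeff}
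    P_j(c_i+\eta w)=\begin{cases}
      \eta^{a_j}\,(C_{a_j}+u_j)(w)&\text{if $j\equiv i\bmod2$},\\
      1+O(\eta)&\text{if $j\not\equiv i\bmod2$}.
    \end{cases}
  \end{equation}

  \textbf{Step 1: Local charts.} For $1\le i\le e-1$ set
  \[ g_i(\eta,u;s,w)=\eta^{-\theta_{i-1}(\mu_i)}\,s^{1-i}\,
     G_{\eta,u}(\eta^{-\mu_i}s,\ c_i+\eta w). \]
  Consider the integers $\kappa_j=\theta_j(\mu_i)-\theta_{i-1}(\mu_i)$ for
  $-1\le j\le e+1$ with $j\not\equiv i$. By the second equation of
  \eqref{eq-theta} they vanish for $j=i\pm1$ and are positive otherwise. By
  \eqref{eq-coeff}, the $j$-th term of $g_i$ carries the factor $\eta^{\kappa_j}$
  if $j\not\equiv i$. If $j\equiv i$, the third equation of \eqref{eq-theta} shows
  that it carries the factor $\eta^{(\kappa_{j-1}+\kappa_{j+1})/2}$. This exponent
  is an integer, and it is positive unless $j=i$. Hence $g_i$ is a polynomial in
  $\eta$, $u$, $s^{\pm1}$ and $w$, and
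  \begin{equation}\label{eq-limit}
    g_i(0,u;s,w)=\varphi_i(s,w)+u_i(w)\,s.
  \end{equation}

  \textbf{Step 2: The solitary points.} By Lemma \ref{lem-model} we can choose
  small disjoint discs in $(\RR\setminus\{0\})\times(-b,b)$ around the points
  $(s_{il},w_{il})$, $0<l<a_i$, such that for all $(\eta,u)$ close to $(0,0)$ the
  function $g_i$ has a positive definite Hessian and a unique critical point in
  each disc. The corresponding critical value $v_{il}(\eta,u)$ is a smooth
  function with $v_{il}(0,0)=0$. Its derivative with respect to $u$ is the
  derivative of $g_i$ with respect to $u$, evaluated at the critical point. So by
  \eqref{eq-limit} the derivative $\partial v/\partial u$ of $v=(v_{il})$ at
  $(0,0)$ is the linear map
  \[ u\longmapsto\big(s_{il}\,u_i(w_{il})\big)_{i,l}. \]
  This map is bijective, since a polynomial of degree at most $a_i-2$ can be
  prescribed uniquely at $a_i-1$ distinct points. The implicit function theorem
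  gives $u(\eta)$ with $u(\eta)\to0$ as $\eta\to0$, and $v(\eta,u(\eta))=0$. From
  now on let $G=G_{\eta,u(\eta)}$.

  Each disc now contains exactly one zero of $g_i$, and it corresponds to a
  solitary point of $G$. At this point $|x|$ is of order $\eta^{-\mu_i}$, where
  $1\le\mu_i\le M-1$. So for small $\eta$ we obtain $W$ distinct solitary points
  in the interior of $\Omega$ with $\Lambda<|x|<R/\Lambda$.

  Moreover, $\partial v/\partial u$ is still bijective at $(\eta,u(\eta))$. Up to
  a non-zero factor in each component, it is the composition of the linear map
  $\partial G_{\eta,u}/\partial u$, which has values in $V$, with the evaluation
  at the solitary points. This proves (2).

  \textbf{Step 3: There are no other zeros in $\Omega$.} Assume that along a
  sequence $\eta\to0$ there is a further zero $(x,h)\in\Omega$. Passing to a
  subsequence, we can write $h=c'+\eta w$ with a fixed $c'\in\{c,c+1\}$ and
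  $|x|=\eta^{-\xi}$, where $w\to\bar w\in[-b,b]$ and $\xi\to\bar\xi\in[0,M]$. Note
  that $\mu_0<\bar\xi<\mu_e$.

  Suppose first that $\bar\xi=\mu_i$ for some $i$ with $c_i=c'$. Then
  $1\le i\le e-1$, and $s=\eta^{\mu_i}x$ satisfies $|s|=\eta^{o(1)}$. By Step 1
  the terms of $g_i$ with $j\notin\{i-1,i,i+1\}$ therefore tend to zero, and we
  get
  \[ 0=g_i=(1+o(1))+\big(C_{a_i}(\bar w)+o(1)\big)\,s+(1+o(1))\,s^2. \]
  So $s$ is bounded, and a subsequence of the points $(s,w)$ converges to a zero
  of $\varphi_i$. These points then eventually lie in one of the discs of Step 2,
  where the solitary point is the only zero. This is a contradiction.

  Otherwise, consider the numbers $\theta_j(\bar\xi)$ for $-1\le j\le e+1$ with
  $c_j\ne c'$. By \eqref{eq-theta} their successive differences are increasing and
  non-zero, so the minimum is attained at a single index $j_0$. As
  $\mu_0<\bar\xi<\mu_e$, this index is neither $-1$ nor $e+1$. For $0\le j\le e$
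  with $c_j=c'$ the number $\theta_j(\bar\xi)+a_j$ is the mean of two of these
  numbers, and hence is bigger than $\theta_{j_0}(\bar\xi)$ as well. By
  \eqref{eq-coeff} the $j_0$-th term of $G(x,h)$ then exceeds the sum of all
  others in absolute value for small $\eta$. This is again a contradiction, and
  (1) is proved.

  \textbf{Step 4: The floors.} On $K$ the coefficient $P_j$ converges uniformly to
  the positive function $(h-c_j)^{a_j}$. Let $0\le i\le e-1$. By \eqref{eq-chain}
  and \eqref{eq-theta}, the minimum of $\theta_0(\xi),\dots,\theta_e(\xi)$ is
  attained only at $j=i$ if $\xi=\lambda_i-\frac12$, and only at $j=i+1$ if
  $\xi=\lambda_i+\frac12$. Hence for small $\eta$ and all $h\in K$ we have
  \[ (-1)^i\,G(-\eta^{-\lambda_i+1/2},h)>0
     \qquad\text{and}\qquad
     (-1)^i\,G(-\eta^{-\lambda_i-1/2},h)<0. \]
  As $K$ is compact, these inequalities also hold in a neighborhood of $G$ in $V$.
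  They give a root in each of $e$ disjoint intervals, all contained in
  $\{\eta^{-1/2}\le|x|\le\eta^{1/2}R\}$. Since the degree in $x$ is at most $e$,
  there are no other roots. This proves (3).
\end{proof}

\begin{remark}[The extra branch]\label{rem-branch}
  Over the interval of $J$ containing $c$, the term of $G$ with $j=1$ dominates at
  $x=\pm1$. So $G$ has opposite signs at these two points, and the curve has a
  real branch in the strip $|x|<1$. The restriction to $\Omega$ in Proposition
  \ref{prop-floor} can therefore not be dropped. What we will use is that the
  factor $\Lambda$, which separates such branches from the solitary points and the
  floors, can be prescribed.
\end{remark}

\section{Nonnegative forms with many zeros}\label{sec-main}

Let $n\ge2$ and $r=n-1$. We fix an even integer $k\ge4$ and an integer
$m\ge2r+2$, and apply the results of Section \ref{sec-floor} with
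\[ e=k(m-2)\qquad\text{and}\qquad
   a_i=2\Big\lfloor\frac{km-i}{2k}\Big\rfloor\ge2\quad\text{for $0\le i\le e$}. \]
Let us give the variable $h$ the weight $k$, and all $x$-variables the weight $1$.
Then every polynomial in $V$ has weighted degree at most $km$. As
$a_i-1>m-3-i/k$, the number of solitary points satisfies
\begin{equation}\label{eq-W}
  W=\sum_{i=1}^{e-1}(a_i-1)\ \ge\ \frac{(e-1)(m-4)}2.
\end{equation}
For later use we also set $A=3(4r+4)$, and fix $\Lambda>1$ with $\Lambda^2\ge4rA$.

\subsection{Combining several floor curves}

\begin{construction}[The polynomials $G_\ell$ and $q$]
  For $\ell=1,\dots,r$ apply Proposition \ref{prop-floor} with $c=4\ell$ and the
  compact set
  \[ K_\ell=[0,4r+2]\setminus(4\ell-1,4\ell+2), \]
  and denote the resulting data by $G_\ell$, $R_\ell$, $J_\ell$ and $\Omega_\ell$.
  The sets $[0,1],J_1,\dots,J_r$ are disjoint, and $K_\ell$ contains all of them
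  except $J_\ell$.

  Let $q_0$ be a monic polynomial of degree $m-2r$ with distinct roots in $[0,1]$.
  Let $q_1$ be the monic polynomial of degree $4r$ whose roots are the endpoints
  of the $2r$ intervals that make up $J_1,\dots,J_r$. We set $q=q_0^2\,q_1$. This
  is a monic polynomial of degree $2m$. It is negative in the interior of each
  $J_\ell$. Outside the $J_\ell$ it is positive, except at the roots of $q_0$.
\end{construction}

The polynomial $G_\ell^2+\eps q$ is negative at the solitary points of $G_\ell$. We
correct this by moving the critical values of $G_\ell$ slightly away from zero. As
$G_\ell$ gets squared, this works for its minima and its maxima alike.

\begin{lemma}\label{lem-lift}
  For all small $\eps>0$ there is a polynomial $\tilde G_\ell\in V$ such that
  $\tilde G_\ell^2+\eps q$ is nonnegative on $\Omega_\ell$ and has exactly $W$
  zeros there. As $\eps\to0$, the polynomial $\tilde G_\ell$ converges to
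  $G_\ell$, and these zeros converge to the zeros of $G_\ell$ in $\Omega_\ell$.
\end{lemma}

\begin{proof}
  For each of the $W$ solitary points $p\in\Omega_\ell$ choose $\sigma_p=\pm1$
  such that $\sigma_pG_\ell$ has a minimum at $p$. Choose small disjoint open
  discs around these points, with closures in the interior of $\Omega_\ell$. For
  $\gamma\in V$ and $t\in\RR$ the function
  \[ f_p=\sigma_p\,(G_\ell+\gamma)-t\sqrt{-q(h)} \]
  is smooth on the disc around $p$. If the disc is small and $(\gamma,t)$ is close
  to $(0,0)$, it has a positive definite Hessian and a unique critical point
  there. The critical value vanishes at $(\gamma,t)=(0,0)$, and its derivative
  with respect to $\gamma$ at this point is $\gamma\mapsto\sigma_p\gamma(p)$. By
  Proposition \ref{prop-floor} (2) and the implicit function theorem we can thus
  find $\gamma(t)$, with $\gamma(t)\to0$ as $t\to0$, such that all $W$ critical
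  values vanish.

  Now set $t=\sqrt\eps$ and $\tilde G_\ell=G_\ell+\gamma(t)$. On the disc around
  $p$ the function $f_p$ is nonnegative with a single zero. Hence so is
  \[ \tilde G_\ell^2+\eps q=f_p\cdot\big(f_p+2t\sqrt{-q}\,\big). \]
  On the compact complement of the discs in $\Omega_\ell$ the polynomial $G_\ell$
  has no zeros, and so $\tilde G_\ell^2+\eps q$ is positive there for small
  $\eps$.
\end{proof}

We fix $\eps>0$ so small that, for all $\ell$, Lemma \ref{lem-lift} applies, its
zeros satisfy $\Lambda<|x|<R_\ell/\Lambda$, and Proposition \ref{prop-floor} (3)
holds for $\tilde G_\ell$. Writing $x=(x_1,\dots,x_r)$ from now on, we set
\[ \Phi(x,h)=\sum_{\ell=1}^r\tilde G_\ell(x_\ell,h)^2+\eps\,q(h)
   \qquad\text{and}\qquad
   Q=\{x:\ 1\le|x_\ell|\le R_\ell\text{ for all }\ell\}. \]

\begin{proposition}\label{prop-Phi}
  The polynomial $\Phi$ is positive whenever $h>4r+2$. On $Q\times\RR$ it is
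  nonnegative and has exactly
  \[ (m-2r)\,e^r+r\,W e^{r-1} \]
  zeros. They all satisfy $0\le h\le4r+2$ and $\Lambda<|x_\ell|<R_\ell/\Lambda$
  for all $\ell$.
\end{proposition}

\begin{proof}
  We distinguish three cases for the value of $h$.

  \textbf{Case 1:} $q(h)>0$. Then $\Phi(x,h)>0$ for all $x\in\RR^r$. This includes
  all $h\notin[0,4r+2]$.

  \textbf{Case 2:} $h$ is one of the $m-2r$ roots of $q_0$. Then $\Phi(x,h)\ge0$,
  with equality if and only if $\tilde G_\ell(x_\ell,h)=0$ for all $\ell$. As
  $h\in K_\ell$ for all $\ell$, there are $e$ choices for each $x_\ell$, all in
  the required range.

  \textbf{Case 3:} $h\in J_\ell$ for some $\ell$. For $x\in Q$ all summands of
  \[ \Phi(x,h)=\big(\tilde G_\ell(x_\ell,h)^2+\eps\,q(h)\big)
     +\sum_{\ell'\ne\ell}\tilde G_{\ell'}(x_{\ell'},h)^2 \]
  are nonnegative by Lemma \ref{lem-lift}. The first one vanishes for exactly $W$
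  pairs $(x_\ell,h)$. For each of them we have $h\in K_{\ell'}$ for all
  $\ell'\ne\ell$, and so there are $e$ choices for each of the other $r-1$
  coordinates. Again, all coordinates are in the required range.
\end{proof}

\subsection{Removing the negative values}

By Remark \ref{rem-branch} the polynomial $\Phi$ is not nonnegative on all of
$\RR^n$. We will now replace $h$ by a function of $x$ and a new variable $z$. This
function is large for $x\notin Q$, and close to a Chebyshev polynomial in $z$ at
the zeros found above.

\begin{construction}[The function $H$]
  Let $H_0(z)=2r+1+(r+1)\,C_k(z)$. As $k$ is even we have $H_0\ge-1$ on $\RR$. At
  the $k+1$ points $z_j=2\cos(j\pi/k)$, $0\le j\le k$, the polynomial $H_0$ takes
  the values $4r+3$ and $-1$ alternately. For $\tau>0$ we set
  $\rho=\tau\,(x_1^2+\dots+x_r^2+z^2)$ and
  \[ \psi(x,z)=\rho^{k/2}+\sum_{\ell=1}^r
       \Big(\frac1{1+x_\ell^2+\rho}+\frac{x_\ell^2}{R_\ell^2}\Big),
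     \qquad H=H_0+A\psi. \]
  We choose $\tau$ so small that $A\rho^{k/2}<\frac12$ on $Q\times[-2,2]$.
  Finally, let $D=\prod_{\ell=1}^r(1+x_\ell^2+\rho)$ be the common denominator,
  and set
  \[ F(x,z)=D(x,z)^{2m}\cdot\Phi\big(x,H(x,z)\big). \]
\end{construction}

\begin{proposition}\label{prop-F}
  The function $F$ is an admissible polynomial on $\RR^n$ of degree $2m(k+2r)$. It
  has at least $k\,\big((m-2r)\,e^r+r\,We^{r-1}\big)$ zeros.
\end{proposition}

\begin{proof}
  \textbf{Degree and leading form:} The polynomial $D$ has degree $2r$ and the
  positive definite leading form $D_\lead=\prod_\ell(x_\ell^2+\rho)$. As $k\ge4$,
  the product $DH$ is a polynomial of degree $k+2r$ with leading form
  $D_\lead H_\lead$, where $H_\lead=(r+1)z^k+A\rho^{k/2}$ is positive definite.

  Every monomial $x^\alpha h^j$ of $\Phi$ satisfies $|\alpha|+kj\le2km$, and in
  particular $j\le2m$. It contributes to $F$ the polynomial
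  $x^\alpha(DH)^jD^{2m-j}$ of degree $|\alpha|+kj+4rm$. So $F$ is a polynomial of
  degree at most $2m(k+2r)$. Its homogeneous part of this degree is
  $D_\lead^{2m}\,\Phi_\lead(x,H_\lead)$, where $\Phi_\lead$ is the part of $\Phi$
  of weighted degree $2km$. But $\Phi_\lead$ is the sum of $\eps h^{2m}$ and $r$
  squares. Hence this homogeneous part is at least
  $\eps\,(D_\lead H_\lead)^{2m}$, and thus positive definite.

  \textbf{Nonnegativity:} For $x\in Q$ we have $F\ge0$ by Proposition
  \ref{prop-Phi}. For $x\notin Q$ we claim that $\psi\ge\frac13$. This is clear if
  $\rho\ge1$, or if $|x_\ell|>R_\ell$ for some $\ell$. Otherwise $\rho<1$ and
  $|x_\ell|<1$ for some $\ell$, and then $(1+x_\ell^2+\rho)^{-1}>\frac13$. It
  follows that $H\ge-1+A/3=4r+3$, and so $F>0$ by Proposition \ref{prop-Phi}.

  \textbf{Zeros:} By what we have just seen, the zeros of $F$ are the points
  $(x,z)$ with $H(x,z)=h$, where $(x,h)$ is one of the finitely many zeros of
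  $\Phi$ in $Q\times\RR$. Fix such a zero $(x,h)$. The rational function
  $H(x,\,\cdot\,)$ is not constant, so it takes the value $h$ only finitely often.
  Hence $F$ is admissible.

  On the other hand, as $\Lambda<|x_\ell|<R_\ell/\Lambda$ for all $\ell$, we have
  \[ 0<A\psi(x,z)<\frac12+\frac{2rA}{\Lambda^2}\le1
     \qquad\text{for all $z\in[-2,2]$}. \]
  The values $H(x,z_0),\dots,H(x,z_k)$ are therefore alternately bigger than
  $4r+3$ and negative. Since $0\le h\le4r+2$, the equation $H(x,z)=h$ has at least
  $k$ solutions. The claim now follows from Proposition \ref{prop-Phi}.
\end{proof}

\subsection{The lower bound for $B_{n+1,d}$}

It only remains to choose $k$ and $m$.

\begin{theorem}\label{thm-main}
  For fixed $n\ge2$ and even $d\to\infty$ we have
  \[ B_{n+1,d}\ \ge\ \frac{n+1}2\Big(\frac d2\Big)^n-O(d^{\,n-1/2}). \]
\end{theorem}

\begin{proof}
  Let $k$ be the smallest even integer with $k\ge\sqrt d$, and let
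  $m=\lfloor d/(2k+4r)\rfloor$. For large $d$ we have $k\ge4$ and $m\ge2r+2$. As
  $2m(k+2r)\le d$, Proposition \ref{prop-F} together with Remark
  \ref{rem-admissible} and \eqref{eq-W} gives
  \[ B_{n+1,d}\ \ge\ k(m-2r)\,e^r+\frac r2\,k(m-4)\,(e-1)\,e^{r-1}. \]
  We have $km=d/2-O(\sqrt d)$ and $k=O(\sqrt d)$. So each of the numbers
  $k(m-2r)$, $k(m-4)$, $e$ and $e-1$ equals $d/2-O(\sqrt d)$. The right hand side
  is therefore $(1+\frac r2)(d/2)^{r+1}-O(d^{\,r+1/2})$, and $r=n-1$.
\end{proof}

\begin{corollary}[Quaternary forms]
  For even $d\to\infty$ we have
  \[ \frac{d^3}4-O(d^{5/2})\ \le\ B_{4,d}\ \le\ \frac{2d^3-6d^2+7d}6. \]
  In particular, a nonnegative quaternary form of degree $d$ with a finite zero
  set can have at least $(\frac32-o(1))\binom{d+3}3$ zeros.
\end{corollary}

\begin{proof}
  This is the case $n=3$ of Theorem \ref{thm-main}, combined with Remark
  \ref{rem-upper}.
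\end{proof}

\begin{remark}[Other numbers of variables]
  For $n=2$ the leading term $\frac38d^2$ in Theorem \ref{thm-main} equals that of
  Petrovsky's upper bound, so the construction loses nothing in the plane. For
  $n=4$ we get $\frac5{32}d^4$, which is more than \eqref{eq-formal} yields from
  the cases $n\le3$. For large $n$ it is better to apply \eqref{eq-formal} to
  groups of three variables. This gives
  $B_{n+1,d}\ge(2^{\lfloor n/3\rfloor}-o(1))(d/2)^n$ for fixed $n$ and
  $d\to\infty$.
\end{remark}

\end{document}
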